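\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\OP}{O_{\Prob}}

\title{\scshape Sharp hitting times in the semi-random tree process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In each round of the semi-random tree process, Builder is shown a uniform spanning tree of $K_n$ and keeps one of its edges. We prove that, for every $1\le k\le n-1$, the optimal number of rounds for reaching minimum degree $k$ is
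\[
\tfrac{kn}{2}+\gamma n^{1/2}+L\log L+\OP(L+n^{1/4}),\qquad\text{where } L=\tfrac{n}{2(n-k)}\text{ and }\gamma=0.357\ldots
\]
The order of the error term is best possible, and the fluctuations are Gaussian when $n-k\gg n^{3/4}$. The same holds for $k$-connectivity for every $k\ge 2$. This proves a conjecture of Burova and Lichev in a strong form and corrects the constant in their theorem. We also show that the optimal number of surplus rounds for a perfect matching or a Hamiltonian cycle has order $n^{1/2}$.
\end{abstract}

\section{Introduction}

Semi-random processes are one-player games in which chance restricts the moves of a player, called Builder, who wants to construct a graph with a given property quickly. In the original process, proposed by Michaeli and first studied in~\cite{BHKPSS}, each new edge must contain a random vertex. Much is known there about minimum degree~\cite{BHKPSS}, perfect matchings~\cite{GMP}, Hamiltonian cycles~\cite{FGMPS} and spanning graphs of bounded degree~\cite{BGHK}; see~\cite{AK} for a recent variant with fewer choices.

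Burova and Lichev~\cite{BL} introduced the \emph{semi-random tree process}, in which each new edge must belong to a uniform spanning tree of $K_n$. They showed that minimum degree $k$, $k$-connectivity, perfect matchings and Hamiltonian cycles can be obtained in a number of rounds asymptotic to the number of edges required (for $k=o(n)$). Anastos, Collares, Erde, Kang, Schmid and Sorkin~\cite{ACEKSS} later proved that any $n$-vertex graph of maximum degree $\Delta$ can be built in $(1+o_\Delta(1))\Delta n/2$ rounds. Since the first-order terms match the trivial lower bounds, the question is how many rounds must be wasted. To our knowledge, the best bounds on this quantity for the four properties above are those of~\cite{BL}. We recall them next to our results; statement numbers and constants refer to the arXiv version of that paper.

\paragraph{Notations.} Limits are taken as $n\to\infty$, implicit constants are absolute, and \emph{whp} means with probability tending to one. We write $X\le \OP(a)$ if $X\le\omega a$ whp for every $\omega=\omega(n)\to\infty$, and $X\preceq Y$ if $Y$ stochastically dominates $X$. We set $V=V(K_n)$. For a graph $G$, its complement is $\overline G$, and $N_G(A)$ is the set of vertices outside $A$ with a neighbour in $A$. The \emph{codegree} of two vertices is their number of common neighbours.

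\paragraph{Formal description of the process.} Let $T_1,T_2,\ldots$ be independent uniform spanning trees of $K_n$, and let $G_0$ be the empty graph on $V$. In round $t$, Builder sees $T_t$ and adds one of its edges to $G_{t-1}$ to form $G_t$. The edge may be present already. A \emph{strategy} is a rule for making this choice from the history and additional randomness, and $\cS_n$ is the set of strategies. For $\sigma\in\cS_n$ and a property $\cP$, let $\tau(\sigma,\cP)$ be the first $t$ with $G_t\in\cP$.

\subsection{Our results}

Let $\cP_{\min,k}$ be the property of having minimum degree at least $k$. Theorem~1.2 of~\cite{BL} gives the optimal time as $\frac{kn}2+(\frac{\sqrt{2\pi}}4+o(1))n^{1/2}$ for $k=o(n^{1/2})$, attained by a graph with degrees $k$ and $k+1$ only, and bounds it by $\frac{kn}2+O(\max\{k,n^{1/2}\})$ for $k=o(n)$. Conjecture~1.3 there asserts that the first upper bound, with the statement on degrees, extends to $k=o(n)$.

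Our main theorem treats all $k$. Throughout the paper,
\[
m=n-k,\qquad L=\frac n{2m},\qquad t_k=\frac{kn}2+\gamma n^{1/2}+L\log L,
\]
and the positive constants $\gamma$ and $\beta$ are given by
\[
\gamma=\frac12\int_0^\infty\frac{e^{-x^2}}{2-e^{-x^2}}\,dx=\frac{\sqrt\pi}4\sum_{j\ge1}\frac1{2^j\sqrt j}=0.357\ldots,
\qquad
\beta^2=\int_0^\infty\frac{e^{-x^2}(1-e^{-x^2})}{(2-e^{-x^2})^3}\,dx .
\]

\begin{theorem}\label{thm:deg}
Let $1\le k=k(n)\le n-1$ and $\omega=\omega(n)\to\infty$.
\begin{enumerate}[(i)]
\item Every $\sigma\in\cS_n$ satisfies $\tau(\sigma,\cP_{\min,k})\ge t_k-\omega(L+n^{1/4})$ whp.
\item There is $\sigma^*\in\cS_n$ satisfying $\tau(\sigma^*,\cP_{\min,k})\le t_k+\omega(L+n^{1/4})$ whp. If $k\le 3n/5$, then whp all degrees at the hitting time are $k$ or $k+1$.
\item If $n-k\gg n^{3/4}$, then for every fixed $x\in\mathbb R$, both
\[
\Prob\big(\tau(\sigma^*,\cP_{\min,k})\le t_k+xn^{1/4}\big)\quad\text{and}\quad
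\sup_{\sigma\in\cS_n}\Prob\big(\tau(\sigma,\cP_{\min,k})\le t_k+xn^{1/4}\big)
\]
tend to $\Phi(x/\beta)$, where $\Phi$ is the standard normal distribution function.
\end{enumerate}
\end{theorem}

Since $L+n^{1/4}=o(t_k-kn/2)$, the number of wasted rounds is determined asymptotically for every $k$. It is $(\gamma+o(1))n^{1/2}$ as long as $n-k\gg n^{1/2}\log n$, and a coupon-collector term takes over beyond that point. The window cannot be narrowed to $o(L+n^{1/4})$. This follows from (iii) when $L=o(n^{1/4})$, and otherwise from the fact that no strategy finishes in a specified round with probability above $2/L$ (see~\eqref{eq:drift}).

As $\gamma<\sqrt{2\pi}/4$, part (ii) proves Conjecture~1.3 of~\cite{BL}. It also shows that the lower bound in Theorem~1.2(i) of~\cite{BL} does not hold with the stated constant. The drift $2-e^{-x^2}$ found there is correct, but the number of rounds is the integral of its reciprocal. The case $k=1$ gives a quick check. The greedy strategy meets each number $s$ of isolated vertices at most once, and then loses half a round with probability $(1-s/n)^{s-1}$. So its expected loss is at most $(\sqrt\pi/4+o(1))n^{1/2}$.

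Next, let $\cP_{\mathrm{con},k}$ be the property of being $k$-connected. Theorem~1.8 of~\cite{BL} gives the upper bound $\frac{kn}2+\omega k\max\{k,n^{3/4}\}$ for $k=o(n)$. For $k=1$ the optimal time is $n-1$. In all other cases, connectivity costs no more than minimum degree.

\begin{theorem}\label{thm:con}
For $2\le k\le n-1$, all statements on hitting times in Theorem~\ref{thm:deg} hold with $\cP_{\mathrm{con},k}$ in place of $\cP_{\min,k}$.
\end{theorem}

Finally, let $\cP_{PM}$ (for even $n$) and $\cP_{HC}$ be the properties of containing a perfect matching and a Hamiltonian cycle. The strategies of~\cite{BL} waste at most $\omega n^{3/4}$ rounds on each.

\begin{theorem}\label{thm:ham}
There are a constant $K$ and strategies $\sigma,\sigma'\in\cS_n$ such that whp
\[
\tau(\sigma,\cP_{PM})\le \tfrac n2+Kn^{1/2}\qquad\text{and}\qquad \tau(\sigma',\cP_{HC})\le n+Kn^{1/2}.
\]
\end{theorem}

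By Theorem~\ref{thm:deg}(i) with $k\in\{1,2\}$, neither bound holds with $K<\gamma$. We do not determine the best constants here, nor the limit law in Theorem~\ref{thm:deg} when $n-k=O(n^{3/4})$.

\paragraph{Plan of the paper.} Section~\ref{sec:pre} collects the tools and analyses the Markov chain responsible for $\gamma$ and $\beta$. Section~\ref{sec:proofs} contains the proofs of the three theorems.

\section{Preliminaries}\label{sec:pre}

\subsection{Probabilistic preliminaries}

Besides the inequalities of Markov, Chebyshev and Chernoff, we use the martingale central limit theorem~\cite[Chapter~3]{HH} in the following form. If a sequence of martingales started at $0$ has increments uniformly bounded by $o(1)$, and the sums of their conditional variances tend in probability to a constant $\beta^2$, then their final values tend in distribution to $\mathcal N(0,\beta^2)$.

\subsection{Querying a uniform spanning tree}

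Set $q_s=(1-s/n)^{s-1}$ for $1\le s\le n$ and $q_s=0$ for $s>n$. This sequence is non-increasing, and $q_1=1$.

\begin{lemma}[{\cite[Lemma~2.6]{BL}}]\label{lem:clique}
A uniform spanning tree of $K_n$ has no edge inside a given set of $s$ vertices with probability $q_s$.
\end{lemma}

All our strategies have the following form. Before looking at the tree, Builder writes down an ordered \emph{list} of distinct edges and then \emph{queries} them one by one. A query \emph{succeeds} if the edge is in the tree; that edge is then built and the round ends. If all queries fail, the round is \emph{idle}: Builder takes some edge of the tree and disregards it. In the proofs of upper bounds, $G$ denotes the current graph of edges built in non-idle rounds. It is a subgraph of Builder's true graph.

\begin{lemma}\label{lem:query}
Suppose that some queries are marked, each one before its answer is known. The probability that at least $x$ marked queries are made and the first $\lceil x\rceil$ of them fail is at most $e^{-2x/n}$. This also holds conditionally on everything revealed before the first marked query.
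\end{lemma}

\begin{proof}
Given that the set $F$ of earlier edges in the current list is absent, the tree is a uniform spanning tree of $K_n-F$. By Kirchhoff's formula, it contains the next edge $uv$ with probability equal to the effective resistance between $u$ and $v$ in $K_n-F$. By Rayleigh's monotonicity principle, this is at least the effective resistance in $K_n$, which is $2/n$ (see~\cite[Chapters~2 and~4]{LP}). Thus every query fails with conditional probability at most $1-2/n$.
\end{proof}

\subsection{The greedy chain}

Let $(Y_t)$ be the Markov chain that moves from $s\ge1$ to $s-1$ with probability $q_s$ and to $s-2$ otherwise, and is absorbed at $0$. It describes the number of isolated vertices under the greedy strategy of~\cite{BL}. Let $\zeta(s)$ be its absorption time from $s$, and put $\zeta=\zeta(kn)$.

\begin{lemma}\label{lem:couple}
Let $(D_t)$ be an adapted process on the non-negative integers with $D_t-D_{t+1}\in\{0,1,2\}$, and let $p_t$ be the conditional probability that $D_t-D_{t+1}=2$.
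\begin{enumerate}[(a)]
\item If $D_0\ge Y_0$ and $p_t\le1-q_{D_t}$ whenever $D_t>0$, there is a coupling with $D_t\ge Y_t$ for all $t$.
\item If $D_0\le Y_0$, and both $D_{t+1}<D_t$ and $p_t\ge1-q_{D_t}$ whenever $D_t>0$, there is a coupling with $D_t\le Y_t$ for all $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
When the two processes agree, couple their steps monotonically. When they differ, the upper one falls by at most two, while the lower one falls by at least one or is at $0$. So they never cross.
\end{proof}

\begin{lemma}\label{lem:clt}
For any $k=k(n)\ge1$, the variable $n^{-1/4}(\zeta-kn/2-\gamma n^{1/2})$ tends in distribution to $\mathcal N(0,\beta^2)$.
\end{lemma}

\begin{proof}
Fix a smooth function $\varphi$ on $[0,1]$ with $\varphi(0)=0$, and put $a_s=\varphi(q_s)/(2-q_s)$. We have $q_s=e^{-s^2/n}(1+O(s/n+s^3/n^2))$ for $s\le n^{3/5}$, and $q_s\le e^{-s(s-1)/n}$ for all $s$. Hence
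\[
\sum_{s\ge1}a_s=I(\varphi)n^{1/2}+O(1),\qquad\text{where } I(\varphi)=\int_0^\infty\frac{\varphi(e^{-x^2})}{2-e^{-x^2}}\,dx .
\]
Also $\sum_s|a_s-a_{s+1}|=O(1)$, since $q_s$ is monotone.

For $t<\zeta$, let $\xi_t$ be the indicator of $Y_{t+1}=Y_t-1$, and write $q(t)=q_{Y_t}$. Then $\eta_t=\xi_t-q(t)$ are martingale differences. Each state is either visited once or jumped over, so
\[
\sum_sa_s=\sum_t\big(a_{Y_t}+(1-\xi_t)a_{Y_t-1}\big)=\sum_t(2-q(t)-\eta_t)a_{Y_t}+O(1),
\]
where $a_0=0$. Rearranging gives
\begin{equation}\label{eq:add}
\sum_t\varphi(q(t))=I(\varphi)n^{1/2}+\sum_ta_{Y_t}\eta_t+O(1).
\end{equation}
The martingale on the right has variance $O(\sum_sq_s)=O(n^{1/2})$.

Now $2\zeta-kn=\sum_t\xi_t=\sum_tq(t)+\sum_t\eta_t$. Applying~\eqref{eq:add} with $\varphi(q)=q$, we obtain
\[
\zeta=\frac{kn}2+\gamma n^{1/2}+\sum_t\frac{\eta_t}{2-q(t)}+O(1).
\]
The conditional variances in this martingale add up to $\sum_t\varphi(q(t))$ with $\varphi(q)=q(1-q)/(2-q)^2$. By~\eqref{eq:add}, this sum divided by $n^{1/2}$ tends to $\beta^2$ in probability. The martingale central limit theorem completes the proof.
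\end{proof}

The next algorithm lets Builder imitate the chain.

\begin{algorithm}[Endgame]\label{alg:end}
\emph{Input: a set $S$ of active vertices, independent in $G$, and a rule giving each active vertex, in each round, a set of permitted partners among its non-neighbours outside $S$. While $S\neq\emptyset$, list the pairs inside $S$ in uniformly random order, followed by the edges from active vertices to their permitted partners in uniformly random order. Remove the ends of the edge built from $S$.}
\end{algorithm}

\begin{lemma}\label{lem:end}
Run the Endgame from $|S|=s$, possibly stopping early, and let $\nu$ be the number of its non-idle rounds. Conditionally on the earlier history,
\[
\tfrac{kn-s}2+\nu-1\preceq\zeta .
\]
If every active vertex always has at least $f$ permitted partners, then the expected number of idle rounds with $|S|=j$ is at most $1/(e^{2fj/n}-1)$.
\end{lemma}

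\begin{proof}
By Lemma~\ref{lem:clique}, a round conditioned to be non-idle removes two vertices with probability at least $1-q_{|S|}$. So $\nu\preceq\zeta(s)$ by Lemma~\ref{lem:couple}(b). After $\lfloor(kn-s)/2\rfloor$ steps, the chain started at $kn$ is still at least $s$. Hence $\lfloor(kn-s)/2\rfloor+\zeta(s)\preceq\zeta$ by the same lemma. Finally, a round with $|S|=j$ is idle with probability at most $e^{-2fj/n}$ by Lemma~\ref{lem:query}.
\end{proof}

For $k\le3n/5$ we use the Endgame \emph{with a reservoir} $C\subseteq V\setminus S$. The permitted partners of a vertex are then its non-neighbours in $C$, and a vertex leaves $C$ once it has been used. In an idle round, Builder takes an edge inside $C$ if possible and removes both its ends from $C$.

\begin{lemma}\label{lem:res}
Suppose that initially $|S|\le n/100$ and every active vertex has at least $0.39n$ non-neighbours in $C$. Then there are $\OP(1)$ idle rounds. Whp, in the true graph, each vertex of $S$ gains one edge, each vertex of $C$ gains at most one, and no other vertex gains any.
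\end{lemma}

\begin{proof}
Until $n/100$ idle rounds have occurred, $C$ loses at most $0.03n$ vertices. So Lemma~\ref{lem:end} applies with $f=n/3$ and bounds the expected number of idle rounds by $O(1)$. In each round, the tree has an edge inside $C$ with probability $1-e^{-\Omega(n)}$.
\end{proof}

\subsection{Subgraphs with prescribed degrees}

Sharper results of the following kind are known, see~\cite{KT}. We include a short proof of the version we need.

\begin{lemma}\label{lem:factor}
Let $\Gamma$ be a graph on $V$ with minimum degree at least $0.54n$, and let $100\le a\le n/5$. If $f:V\to[a,1.1a]$ is integer-valued with even sum, then $\Gamma$ has a spanning subgraph with degrees $f$.
\end{lemma}

\begin{proof}
By Tutte's $f$-factor theorem~\cite{Tut}, it suffices to show that for all disjoint $X,Y\subseteq V$,
\[
\sum_{v\in X}f(v)+\sum_{v\in Y}\big(\deg_{\Gamma-X}(v)-f(v)\big)
\]
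is at least the number of components $W$ of $\Gamma-X-Y$ for which $e(W,Y)+\sum_{v\in W}f(v)$ is odd. There are at most $|X|+|Y|$ such components, because $\Gamma$ is Hamiltonian by Dirac's theorem and $f$ has even sum.

Put $b=1.1a$ and $u=\max\{0.54n-|X|,0\}$. It now suffices to prove $|Y|(b+1-u)\le(a-1)|X|$, and we may assume $u<b+1$. Since $|X|\ge0.54n-u$ and $|Y|\le0.46n+u$,
\[
|Y|(b+1-u)\le0.46n(b+1)-u(0.46n-b-1)\le0.54n(a-1)-u(a-1)\le(a-1)|X|.\qedhere
\]
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

Theorems~\ref{thm:deg} and~\ref{thm:con} rest on two comparisons with the greedy chain.

\begin{proposition}\label{prop:low}
Every strategy $\sigma$ can be coupled with $\zeta$ so that, for all $x>0$,
\[
\Prob\big(\tau(\sigma,\cP_{\min,k})<\zeta+L\log L-(x+1)L-2\big)\le2e^{-x}.
\]
\end{proposition}

\begin{proposition}\label{prop:up}
For every $1\le k\le n-1$, there is a strategy which reaches minimum degree $k$ within
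\[
\zeta'+L\log L+\OP(L+n^{1/5})
\]
rounds, where $\zeta'\preceq\zeta$. Whp the resulting graph is $k$-connected if $k\ge3$, and has maximum degree at most $k+1$ if $k\le3n/5$.
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:low}}

Let $d_t(v)=\max\{k-\deg_{G_t}(v),0\}$ and $D_t=\sum_vd_t(v)$. At most $D_t$ vertices have $d_t(v)>0$, and $D_t$ can fall by two only if the next tree joins two of them. By Lemmas~\ref{lem:clique} and~\ref{lem:couple}(a), we may assume that $D_t\ge Y_t$ for all $t$, where $Y_0=kn$. Let $\theta$ be the first time with $D_\theta\le L+2$. Then $D_\theta>L$ and $\zeta\le\theta+L+2$.

A vertex with $d_t(v)>0$ has $m-1+d_t(v)\le m\,d_t(v)$ non-neighbours, and each edge is offered with probability $2/n$. Writing $\E_t$ for expectation given the first $t$ rounds, we get
\begin{equation}\label{eq:drift}
\E_t[D_t-D_{t+1}]\le D_t/L .
\end{equation}
Since $D_{t+1}+2\ge D_t$, it follows that for $D_t>0$,
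\[
\E_t\Big[\frac1{D_{t+1}+2}-\frac1{D_t+2}\Big]\le\frac{\E_t[D_t-D_{t+1}]}{D_t(D_t+2)}\le\frac1L\cdot\frac1{D_t+2}.
\]
Therefore $\Prob(D_{\theta+t}=0)\le2\,\E[1/(D_{\theta+t}+2)]\le2e^{t/L}/L$ for every integer $t\ge0$. So the hitting time is smaller than $\theta+L\log L-xL$ with probability at most $2e^{-x}$.\qed

\subsection{Proof of Proposition~\ref{prop:up} for small \texorpdfstring{$k$}{k}}\label{sec:small}

Suppose that $k\le(\log n)^3$. As in the treatment of connectivity in~\cite{BL}, we use $k$ independent random matchings. However, we stop each of them before any round is wasted and handle all unmatched vertices together. Let $s$ be the least integer with $s\ge n^{1/2}\log n$ and $s\equiv n\pmod2$.

\paragraph{Stage 1.} For $i=1,\dots,k$, build a matching $M_i$ as follows. In each round, list in uniformly random order all pairs of vertices not covered by $M_i$, including pairs which are already edges. Stop when the set $S_i$ of uncovered vertices has size $s$. By symmetry, the $M_i$ are independent and uniform among matchings of their size. A round is idle with probability at most $e^{-s(s-1)/n}$, so whp there is no idle round and the stage lasts $k(n-s)/2$ rounds.

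Let $S'=\bigcup_iS_i$. Call a vertex \emph{exceptional} if it lies in two of the sets $S_i$, or on an edge shared by two matchings, or on an edge inside $S'$. The set $X$ of exceptional vertices has expected size $O(k^2+k^3s^2/n)=n^{o(1)}$. The set $S=S'\setminus X$ is independent and its vertices have degree $k-1$. All vertices outside $S\cup X$ have degree $k$. Let $C$ consist of the vertices which are neither in $S\cup X$ nor adjacent to it. Whp $|C|=n-o(n)$.

\paragraph{Stage 2.} While some $v\in X$ has degree below $k$, list the edges from $v$ to $C$ in uniformly random order, treating $C$ as a reservoir. Each round succeeds with probability at least $1/2$, so whp this stage lasts at most $n^{1/5}$ rounds.

\paragraph{Stage 3.} Run the Endgame on $S$ with reservoir $C$.

\medskip
Since $|S|\le ks$, whp Stage~3 starts by round $(kn-|S|)/2+n^{1/5}$. Lemmas~\ref{lem:end} and~\ref{lem:res} give the required bounds on the time and on the maximum degree. As the final graph $G$ has minimum degree $k$, its $k$-connectivity follows from the next claim.

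\begin{claim}
If $k\ge3$, then whp $|N_G(A)|\ge k$ for all $A\subseteq V$ with $2\le|A|\le n/2$.
\end{claim}

\begin{proof}
Write $a=|A|$, and first let $a\ge n^{3/5}$. If $|N_G(A)|<k$, then every $M_i$ has at least $t=\lfloor(a-s-k)/2\rfloor$ edges inside $A$. Put $j=a-2t\le s+k+1$. For one matching, this event has probability at most
\[
\binom{\lfloor n/2\rfloor}t\binom a{2t}\binom n{2t}^{-1}\le n^j\binom n{2t}^{-1/2}\le n^{2j}\binom na^{-1/2}.
\]
Using three matchings, the expected number of such sets of size $a$ is at most $n^{6j}\binom na^{-1/2}\le n^{6j}2^{-a/2}=o(1/n)$.

For smaller sets, we show that $G$ is locally sparse. We work on the event that $|C|\ge n/2$ throughout, which holds whp. Each edge of $G$ arises in one of three ways:
\begin{itemize}
\item it belongs to some $M_i$;
\item it is built inside $S$ in Stage~3, and so joins some $S_i$ to some $S_{i'}$ (these edges are vertex-disjoint);
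\item for some $i\le k$, it is the $i$-th edge sent to the reservoir by one of its ends.
\end{itemize}
For $x,y=o(n)$, the probability that $M_i$ contains $x$ given edges and misses $y$ given vertices is at most $(2/n)^x(2s/n)^y$. Given the past and the sending vertex, an edge sent to the reservoir ends at a uniform vertex of $C$, by symmetry. Summing over the ways in which each edge can arise, a fixed set $F$ of $o(n)$ edges lies in $G$ with probability at most $p^{|F|}$, where
\[
p=2k/n+(2ks/n)^2+4k/n=n^{-1+o(1)}.
\]
Hence the expected number of sets of $v\le2n^{3/5}$ vertices spanning more than $1.05v$ edges is at most
\[
\sum_v(en/v)^v(2vp)^{1.05v}\le\sum_v\big(n^{-0.02+o(1)}\big)^v=o(1).
\]

Now let $2\le a<n^{3/5}$ and $x=|N_G(A)|\le k-1$. If $a=2$, then at least $2k-1$ edges meet $A$. If $a\ge3$, then at least $(ka+x)/2$ do. For $k\ge3$, these numbers exceed $1.05(a+x)$, so $A\cup N_G(A)$ would be too dense.
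\end{proof}

\subsection{Proof of Proposition~\ref{prop:up} for large \texorpdfstring{$k$}{k}}

Suppose that $k>(\log n)^3$, and let $m_0$ be a sufficiently large constant. We assume $m\ge m_0$ until Regime~3 below.

Builder fixes most of the final graph in advance and gives its edges top priority. The remaining degree of each vertex is represented by tokens, placed in bags at the nodes of a rooted tree. Tokens are paired up inside their bag, and the few left over are paired with tokens of the parent bag. These flexible pairings keep Builder busy while waiting for prescribed edges. They also move the missing degree to the root, where the Endgame takes over.

\paragraph{The bags.} Put $g=\lfloor m/4000\rfloor$ and $h=\lceil(\log m)^2\rceil$, so that $h+1\le g/20$ and $h=o(k)$. Let $r$ be the largest integer with $3\cdot2^rg\le n$; thus $2^rg>n/6$. Take a complete binary tree with levels $0,\dots,r$, and hang a path of $h-1$ further nodes below each leaf. The resulting tree has levels $0,\dots,J$, where $J=r+h-1$, and level $i$ has $b_i=2^{\min\{i,r\}}$ nodes.

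Assign to each node a \emph{bag} of $g$ vertices. The bags at levels $0,\dots,r$ are pairwise disjoint. For each bag $B$ at level $r$, take a set $B'$ of $g$ fresh vertices, and let the bags below $B$ be $B',B,B',\dots$ Bags at different nodes are regarded as different, even when they are equal as sets. Note that the bags in any two consecutive levels are pairwise disjoint.

Each bag holds one \emph{token} at each of its vertices. Let $h_v\le h$ be the number of tokens at $v$. By adding one fresh vertex to the root bag if necessary, we make $kn-\sum_vh_v$ even. Let $Q$ be the graph joining two vertices if they lie in a common bag, or in a bag and its parent. Its maximum degree is at most $4g\le m/1000$.

\begin{lemma}\label{lem:skel}
There is a graph $H$, edge-disjoint from $Q$, with $\deg_H(v)=k-h_v$ for all $v$, such that:
\begin{enumerate}[(a)]
\item if $k\le3n/5$, every graph on $V$ which contains $H$ and has minimum degree at least $k$ is $k$-connected;
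\item if $k>3n/5$, all codegrees in $\overline H$ are at most $0.464m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall that a graph on $V$ fails to be $k$-connected exactly when there are disjoint non-empty sets $A,B$ with $|A|+|B|=m+1$ and no edge between them.

(a) Form $H_1$ by keeping each edge of $\overline Q$ independently with probability $p=3k/(4n)\le0.45$. Any two vertices satisfy $\E|N_{H_1}(\{u,v\})|\ge0.997np(2-p)\ge1.15k$. By Chernoff's bound, whp all degrees lie in $[0.745k,0.755k]$ and $|N_{H_1}(\{u,v\})|\ge1.1k$ for all $u\ne v$. The latter gives $|N_{H_1}(A)|\ge k$ whenever $2\le|A|\le k/10$.

If $a=|A|>k/10$ and $|B|=m+1-a\ge a$, then $|B|\ge n/5$. There are at most $n^{a+k}\le n^{11a}$ such pairs $(A,B)$, and each has no edge of $H_1$ between its parts with probability at most $e^{-ak/7}$. So we may fix $H_1$ with the above degrees and with an edge between $A$ and $B$ whenever $|A|,|B|\ge2$ and $|A|+|B|=m+1$.

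The function $f(v)=k-h_v-\deg_{H_1}(v)$ has even sum and values in $[0.24k,0.26k]$. The complement of $Q\cup H_1$ has minimum degree at least $0.54n$. By Lemma~\ref{lem:factor}, it has a subgraph with degrees $f$. Adding this subgraph to $H_1$ gives $H$.

(b) There is a graph $Q_1$ on $V$ with degrees in $[0.959m,0.961m]$ and codegrees at most $0.38m$. For $m\ge(\log n)^2$, the random graph $G(n,0.96m/n)$ works whp, as $m<0.4n$. For smaller $m$, greedily choose $W\subseteq\mathbb Z_n$ of size $\lceil0.96m\rceil$ with all non-zero differences distinct, and join $x\ne y$ when $x+y\in W$. Then all codegrees are at most one.

The function $f(v)=m-1+h_v-\deg_{Q\cup Q_1}(v)$ has even sum and values in $[a,1.1a]$, where $a=0.0375m$. Lemma~\ref{lem:factor} gives a graph $Q_2$ with degrees $f$ in the complement of $Q\cup Q_1$. Define $H$ by $\overline H=Q\cup Q_1\cup Q_2$. Each vertex meets at most $0.042m$ edges of $\overline H$ outside $Q_1$, so the codegrees are at most $0.38m+0.084m$.
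\end{proof}

Fix a uniformly random order of $E(H)$. Two unused tokens may be \emph{paired} if they lie at distinct vertices which are non-adjacent in $G$. Building the edge between these vertices uses both tokens.

\begin{algorithm}\label{alg:bags}
\emph{For $i=J,J-1,\dots,0$, run phase $i$. In each of its rounds, list the following edges in this order.
\begin{enumerate}[(1)]
\item The edges of $H$ not yet built, in the fixed order.
\item For each bag at level $i+1$: all pairings inside the bag if it has more than $g/10$ unused tokens, and otherwise all pairings between the bag and its parent.
\item For each bag at level $i$ with more than $g/2$ unused tokens: all pairings inside the bag.
\end{enumerate}
Call a round free if all queries of types (1) and (2) fail. End phase $i$ after $N_i=\lceil b_ig/100\rceil$ free rounds.}
\end{algorithm}

Let $N=\sum_iN_i$, and note that $N\ge hn/600\ge n$. At the end of the algorithm, let $Z$ be the set of unbuilt edges of $H$, let $S$ be the set of vertices with an unused root token, and call all other unused tokens \emph{stranded}. The graph $G$ has maximum degree at most $k$. The set $S$ is independent in $G$, and its vertices have degree at most $k-1$. In particular,
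\begin{equation}\label{eq:count}
\text{Algorithm~\ref{alg:bags} has at most }(kn-|S|)/2\text{ non-idle rounds.}
\end{equation}

\begin{lemma}\label{lem:bags}
The expected number of idle rounds and stranded tokens in Algorithm~\ref{alg:bags} is $O(L)$, and it is $o(1)$ if $k\le3n/5$. A token at level $r$ or deeper is stranded with probability at most $e^{-g/12000}$.
\end{lemma}

\begin{proof}
Put $\lambda_i=b_ig^2/(1000n)$ and consider phase $i$. A bag at level $i$ starts this phase with all its tokens unused. It loses at most $g/10$ tokens to each of its at most two children. Its internal pairings stop once it has at most $g/2$ unused tokens. So it keeps at least $g/2-2-g/5\ge g/4$ of them throughout the phase.

Each vertex meets at most $h$ edges of $G\cap Q$. Hence every unused token at level $i+1$ takes part in at least $g/10-1-h\ge g/20$ listed pairings of type (2). All of them are queried in every free round, and a successful query would use the token. By Lemma~\ref{lem:query}, the token is stranded with probability at most $\exp(-\frac2n\cdot\frac g{20}N_i)\le e^{-\lambda_i}$. This gives the last assertion, since $\lambda_{r-1}\ge g/12000$.

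During the phase, level $i$ loses at most $b_ig/5+2N_i\le b_ig/4$ tokens. So at least half of its bags have more than $g/2$ unused tokens, and the list has at least $\frac{b_i}2\cdot\frac g4(\frac g2-1-h)\ge b_ig^2/20$ edges of type (3). Thus a free round is idle with conditional probability at most $e^{-\lambda_i}$.

Level $i+1$ has at most $2b_ig$ tokens, so the expectation in the statement is at most
\[
\sum_{i=0}^J3b_ig\,e^{-\lambda_i}\le\frac{3000n}g\sum_{i<r}\lambda_ie^{-\lambda_i}+3hn\,e^{-g/6000}=O(n/m).
\]
Here we used that $\lambda_i$ doubles at each step for $i<r$. If $k\le3n/5$, then every $\lambda_i$ is $\Omega(n)$, and the sum is $o(1)$.
\end{proof}

We finish the construction in three regimes.

\paragraph{Regime 1: $k\le3n/5$.} Every edge of $Z$ has failed at least $N$ queries, so $\Prob(Z\ne\emptyset)\le n^2e^{-h/300}=o(1)$. By Lemma~\ref{lem:bags}, whp there are also no idle rounds and no stranded tokens. In that case the true graph contains $H$, and its degrees are $k-1$ on $S$ and $k$ elsewhere. Run the Endgame on $S$ with reservoir $V\setminus S$. As $|S|\le g+1$ and $m\ge0.4n$, Lemma~\ref{lem:res} applies. The proposition follows from~\eqref{eq:count} and Lemmas~\ref{lem:end} and~\ref{lem:skel}(a).

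\paragraph{Regime 2: $k>3n/5$ and $m\ge m_0$.} Now $Z$ need not be empty, but it behaves like a sparse random graph.

\begin{claim}\label{cl:Z}
The event $\mathcal E=\{|Z|\le n\}$ holds whp. With $\eps=4e^{2-2N/n}$, every $F\subseteq E(H)$ satisfies
\[
\Prob(\{F\subseteq Z\}\cap\mathcal E)\le(\eps/n)^{|F|}.
\]
\end{claim}

\begin{proof}
While exactly $x$ edges of $H$ are missing, the number of free rounds is dominated by a geometric variable with mean $1/(e^{2x/n}-1)$. These variables may be taken independent. Their sum over $x>n$ has mean at most $n/10$ and variance $O(n)$. As $N\ge n$, Chebyshev's inequality shows that $\mathcal E$ holds whp.

Let $\rho(e)$ be the number of edges of $H$ that come after $e$ in the fixed order. An edge $e\in Z$ was queried in every free round, and also whenever a later edge of $H$ was built. On $\mathcal E$, it has therefore failed at least $N+\rho(e)-n$ queries. Given the order, Lemma~\ref{lem:query} bounds the probability in question by $\prod_{e\in F}\exp(-2(N-n+\rho(e))/n)$. By Maclaurin's inequality and $|E(H)|\ge n^2/4$,
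\[
\E\prod_{e\in F}\exp(-2\rho(e)/n)\le\Big(\frac1{|E(H)|}\sum_{j\ge0}\exp(-2j/n)\Big)^{|F|}\le(4/n)^{|F|}.\qedhere
\]
\end{proof}

In this regime, $\eps\le30e^{-h/300}\le m^{-4}$. Run the Endgame on $S$ until $|S|\le2L$, permitting all non-neighbours outside $S$. A root token counts as used once its vertex leaves $S$. Every active vertex has at least $m-g-1\ge m/2$ permitted partners. By Lemma~\ref{lem:end}, the expected number of idle rounds is at most $\sum_{j>2L}1/(e^{j/(2L)}-1)=O(L)$. Together with~\eqref{eq:count} and Lemmas~\ref{lem:end} and~\ref{lem:bags}, this shows that at most $\zeta'+\OP(L)$ rounds have been played so far, where $\zeta'\preceq\zeta$.

Put $d=\lfloor m/2\rfloor+1$. An \emph{obstruction} is a copy of $K_{1,m}$ or $K_{2,d}$ in $\overline G$. If there is none, then $\overline G$ contains no $K_{a,b}$ with $a,b\ge1$ and $a+b=m+1$. So $G$ is then $k$-connected, and in particular has minimum degree at least $k$.

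\begin{claim}\label{cl:obs}
At this point, the number $\Psi$ of obstructions is $\OP(L)$.
\end{claim}

\begin{proof}
All expectations in this proof are restricted to $\mathcal E$. Let $y_v\le h$ be the number of unused tokens at $v$, and let $z_v=\deg_Z(v)$. Then $\deg_{\overline G}(v)\le m-1+y_v+z_v$. Since $\binom{m-1+j}m\le(m+1)^{j-1}$ for $j\ge1$, the number of copies of $K_{1,m}$ centred at $v$ is at most
\[
y_v+\mathbf 1_{y_v\ge2}\,(m+1)^{2h}+\mathbf 1_{z_v\ge1}\,(m+1)^{2z_v}.
\]
We sum the expectations of the three terms over $v$. The first gives $O(L)$, by Lemma~\ref{lem:bags} and $|S|\le2L$. If $y_v\ge2$, then $v$ has a stranded token at level $r$ or deeper. So the second gives at most $hn\,e^{-g/12000}(m+1)^{2h}=O(n/m)$. By Claim~\ref{cl:Z}, the third gives at most $n\sum_{j\ge1}((m+1)^2\eps)^j=O(n/m^2)$.

Now consider a copy of $K_{2,d}$ in $\overline G\subseteq\overline H\cup Z$, with parts $\{u,u'\}$ and $B$. By Lemma~\ref{lem:skel}(b), at least $0.036m$ of its edges lie in $Z$. So we may assume that $u$ sends $j\ge m/60$ edges of $Z$ to $B$. There are $n$ choices for $u$, at most $n^j$ for the ends of these edges, and at most $4^m$ for the rest of $B$, since $\overline H$ has maximum degree at most $2m$. The vertex $u'$ is joined to the first vertex of $B$ either in $\overline H$ (at most $2m$ choices) or by one more edge of $Z$. By Claim~\ref{cl:Z}, the expected number of copies is at most
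\[
n\,4^m(2m+\eps)\sum_{j\ge m/60}\eps^j=O(n/m).\qedhere
\]
\end{proof}

From now on, Builder lists all edges that lie in an obstruction. Each non-idle round destroys an obstruction, so there are at most $\Psi$ such rounds. An obstruction has at least $m$ edges, and all of them are queried in every idle round while it exists. By Lemma~\ref{lem:query}, the conditional probability that some obstruction survives $t$ idle rounds is at most $\Psi e^{-t/L}$. By Claim~\ref{cl:obs}, all obstructions are therefore gone after $L\log L+\OP(L)$ further rounds, as required.

\paragraph{Regime 3: $m<m_0$.} Here $L=\Theta(n)$, and we use no tokens. Take $H=K_n$, and list its missing edges in a fixed uniformly random order until $N=n$ idle rounds have occurred. This takes at most $\binom n2+n=kn/2+O(L)$ rounds, and $kn/2\le\zeta$.

The proof of Claim~\ref{cl:Z} applies unchanged, with $\eps=4$, and now $\overline G=Z$. An obstruction is a connected graph on $v=O(1)$ vertices. So the expected number of obstructions, restricted to $\mathcal E$, is a sum of two terms of the form $O(n^v(4/n)^{v-1})=O(L)$. Builder destroys them as in Regime~2. This completes the proof of Proposition~\ref{prop:up}.\qed

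\subsection{Proof of Theorems~\ref{thm:deg} and~\ref{thm:con}}

Parts (i) and (ii) of Theorem~\ref{thm:deg} follow from Propositions~\ref{prop:low} and~\ref{prop:up} and Lemma~\ref{lem:clt}. If $m\gg n^{3/4}$, the error terms in both propositions are $o(n^{1/4})$ in probability. As Proposition~\ref{prop:low} is uniform in $\sigma$, part (iii) follows as well. Since $\cP_{\mathrm{con},k}\subseteq\cP_{\min,k}$, the same argument proves Theorem~\ref{thm:con} for $k\ge3$. It remains to construct a $2$-connected graph within the time given by Proposition~\ref{prop:up} for $k=2$.

We first build a $2$-connected core. Start with $\ell=\lceil(\log n)^2\rceil$ one-vertex paths. In each round, list the edges from the last vertex of each path to the uncovered vertices. Stop when the paths cover a set $U$ of $\lceil n/2\rceil$ vertices. By Lemma~\ref{lem:query}, whp no round is idle. Next, join the first and last thirds of the longest path by an edge, creating a cycle of length $\Omega(n/\ell)$. Then join each path end lying off this cycle to the cycle, using distinct vertices other than the ends of the chord; a one-vertex path is joined twice. Each of these $O(\ell)$ edges takes $O(\ell)$ rounds in expectation. Thus, after $|U|+\OP(\ell^2)$ rounds, $G[U]$ is a cycle with ears attached, and so is $2$-connected.

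Now run the three stages of Section~\ref{sec:small} on $V\setminus U$, with $s\equiv|V\setminus U|\pmod2$ and with reservoir $C=U$. Stage~3 starts by round $(2n-|S|)/2+\OP(n^{1/5})$, so Lemmas~\ref{lem:end} and~\ref{lem:res} give the same time bound as before. At the end, all vertices outside $U$ have degree two in $G$. So each component of $G-U$ is either an ear attached to two distinct vertices of $U$, or a cycle.

Each edge of $M_2$, and each edge built inside $S$, is a uniform pair from a set of some size $j$. At most $j/2$ of these pairs close a cycle in $G-U$. Hence the expected number of cycles is at most $2\sum_{j=2}^n1/(j-1)=O(\log n)$. Joining each cycle to $U$ by two disjoint edges takes $\OP(\log n)$ more rounds and makes $G$ $2$-connected.\qed

\subsection{Proof of Theorem~\ref{thm:ham}}

Burova and Lichev complete a matching by growing stars at unmatched vertices and then closing augmenting paths of length three. We also grow stars, but close paths of length five by their middle edge, so that the number of useful edges is quadratic in the total size of the stars. The stars are rebuilt at every scale. For Hamiltonian cycles, we combine this with rotations in the style of P\'osa~\cite{Pos}.

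Builder maintains a subgraph $F$ of $G$. For $\cP_{PM}$ it is a matching. Its \emph{pieces} are then the unmatched vertices, each of which is its own \emph{end}, and a \emph{site} is a matched vertex. For $\cP_{HC}$ it is a spanning collection of vertex-disjoint paths. The pieces are then the paths, the ends are the vertices of degree at most one, and a site is a vertex of degree two whose neighbours in $F$ also have degree two. In both cases, sites are \emph{separated} if their closed neighbourhoods in $F$ are disjoint.

\begin{claim}\label{cl:switch}
Let $a,b$ be ends of different pieces, and let $x,y$ be separated sites. There are $F$-neighbours $x'$ of $x$ and $y'$ of $y$ such that
\[
F-xx'-yy'+ax+by+x'y'
\]
is again a matching, respectively a collection of vertex-disjoint paths, with one more edge.
\end{claim}

\begin{proof}
For matchings this is clear, so consider paths. If $x$ lies on the path of $a$, let $x'$ be its neighbour towards $a$. Otherwise $x$ lies on another path $P$, and we take $x'$ in a component of $P-x$ that does not contain $b$. In both cases, $F-xx'+ax$ is a collection of disjoint paths in which $x'$ and $b$ are ends of different paths. Repeat this step with $(b,x',y)$ in place of $(a,b,x)$. Then $x'$ and $y'$ are ends of different paths, and we may join them.
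\end{proof}

\paragraph{Stage 1.} While there are $s>n^{1/2}$ pieces, choose one end of each, list all pairs of chosen ends, and add the edge built to $F$. By Lemma~\ref{lem:query}, the number of idle rounds is dominated by a sum of independent geometric variables with means $1/(e^{s(s-1)/n}-1)$, for $s>n^{1/2}$. This sum has mean and variance $O(n^{1/2})$.

\paragraph{Stage 2.} We proceed in epochs while there are at least two pieces. Suppose that an epoch starts with $s\le n^{1/2}$ pieces, and put $\ell=\lceil(n/s^2)^{1/3}\rceil$.

First, join every end to $\ell+1$ sites, one edge at a time, keeping all sites of the epoch pairwise separated. These edges are not yet added to $F$. Their number is $O(s\ell)=O((sn)^{1/3})=O(n^{1/2})$. So all but $O(n^{1/2})$ vertices are always eligible as the next site, and each round succeeds with probability at least $1/2$.

Then repeat the following until at most $s/2$ pieces remain. Choose one end of each piece. For any two chosen ends $a,b$ and any unused sites $x$ of $a$ and $y$ of $b$, list the edge $x'y'$ given by Claim~\ref{cl:switch}. When such an edge is built, update $F$ accordingly and declare $x$ and $y$ used.

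An update creates no new ends and does not change the $F$-neighbours of unused sites. An end stops being one after at most two uses, so every end has at least $\ell$ unused sites. As sites are separated, the listed edges are distinct. With $s'>s/2$ pieces, there are at least $\binom{s'}2\ell^2\ge s^2\ell^2/16$ of them. By Lemma~\ref{lem:query}, each round succeeds with probability $\Omega((s^2/n)^{1/3})$.

The length of the epoch is therefore dominated by a sum of independent geometric variables with total mean $O((sn)^{1/3})$ and total variance $O((sn)^{1/3}+n^{2/3}s^{-1/3})$. The value of $s$ at least halves from one epoch to the next. Summing over epochs gives mean $O(n^{1/2})$ and variance $O(n^{2/3})$.

By Chebyshev's inequality, whp the two stages take at most $|E(F)|+O(n^{1/2})$ rounds. At their end, $F$ is a perfect matching, respectively a Hamiltonian path $u_1\dots u_n$.

\paragraph{Stage 3.} It remains to close the Hamiltonian path. Join $u_1$ to $\lceil n^{1/3}\rceil$ vertices $u_i$ with $3\le i<n/2$, and join $u_n$ to $\lceil n^{1/3}\rceil$ vertices $u_j$ with $n/2<j\le n-2$. Each of the at least $n^{2/3}$ corresponding edges $u_{i-1}u_{j+1}$ completes a Hamiltonian cycle, namely
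\[
u_{i-1}u_{i-2}\dots u_1\,u_iu_{i+1}\dots u_j\,u_nu_{n-1}\dots u_{j+1}\,u_{i-1}.
\]
Builder lists these edges until one is built. By Lemma~\ref{lem:query}, the stage takes $O(n^{1/3})$ rounds in expectation, and hence $o(n^{1/2})$ rounds whp.\qed

\end{document}
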